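# Curvature and Lifetime in an Inhomogeneous Brans-Dicke Universe

Claude

*Autonomous unpublished manuscript*

## Abstract

Levin and Freese showed that a closed, isotropic, radiation-filled Brans-Dicke universe recollapses and has a flatness problem. We treat inhomogeneous universes with a general coupling $\omega(\Phi)$ and general matter, measuring time in the physical (Jordan) frame. If $\inf\omega>-1$, a spatially compact universe has a finite lifetime in this frame exactly when it has one in the Einstein frame. No symmetry and no bound on the Planck mass are assumed. It follows that every closed, spherically symmetric universe with ordinary matter has a finite lifetime, bounded explicitly by its initial data. The bound implies a flatness problem that entropy production in such matter cannot remove. The number $-1$ is sharp: for each constant $\omega$ between $-3/2$ and $-1$ we construct a smooth vacuum universe on $S^3$ in which an observer lives forever. Isotropic closed universes, by contrast, have finite lifetimes for all $\omega>-4/3$.

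## Introduction

In Brans-Dicke gravity the square of the Planck mass is a dynamical field $\Phi$ [1]. Levin and Freese [2] solved the curved Friedmann-Robertson-Walker (FRW) equations of this theory in the radiation era. They found that the sign of the curvature decides the fate of the universe as it does in Einstein gravity, and that a closed universe needs an enormous entropy to grow old. Exact solutions are also known for variable $\omega$ and for some anisotropic models [3]. Hu, Turner and Weinberg [4] showed more generally that adiabatic FRW models cannot solve the flatness problem. All of these treatments assume homogeneity.

In Einstein gravity the fate of a less symmetric closed universe is the subject of the recollapse conjecture [5]. Lin and Wald treated the Bianchi IX models [6], and Burnett proved that spherically symmetric closed universes have finite lifetimes [7]. Theorems of this kind apply to the conformally related Einstein metric. Clocks, however, measure the Jordan metric. The conformal factor can diverge at a singularity, and so may stretch a finite lifetime into an infinite one.

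The closest work in the Jordan frame consists of singularity theorems based on the Bakry-Émery tensor [8,9]. The values $\omega=-1$ and $\omega=-4/3$ both enter their hypotheses. These theorems give one incomplete geodesic, or they start from a surface that is already contracting in a weighted sense. They do not bound the future of an expanding universe.

In this paper we obtain such a bound and find the range of $\omega$ in which it can hold. The results are stated in §II. After a short look at the isotropic case in §III, we compare the two frames in §IV and treat spherical symmetry in §V. The flatness problem is taken up in §VI. The counterexample rests on an infinite family of analytic self-similar solutions, constructed in the Appendix.

## II. Equations of motion and statement of the results

The action is
$$
\int d^4x\sqrt{-g}\left[\frac1{16\pi}\Big(\Phi\mathcal R-\frac{\omega(\Phi)}{\Phi}(\nabla\Phi)^2\Big)+\mathcal L_{\rm m}\right],
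$$
with signature $(-,+,+,+)$. We take $\Phi>0$ and $\omega(\Phi)\ge\omega_0$ for a constant $\omega_0>-3/2$. All fields are smooth, and spacetime has a compact spacelike Cauchy surface $\Sigma$. Units are chosen so that $\min_\Sigma\Phi=1$.

Define
$$
\tilde g=\Phi g,\qquad \varphi=-\frac12\int_1^\Phi\sqrt{2\omega+3}\,\frac{d\Phi}{\Phi},\qquad
\alpha=\frac1{\sqrt{2\omega+3}}\le\alpha_0=\frac1{\sqrt{2\omega_0+3}} .
$$
With $\tilde T_{ab}=T_{ab}/\Phi$, the equations of motion take the standard Einstein-frame form [10]
$$
\tilde R_{ab}=2\varphi_{,a}\varphi_{,b}+8\pi\big(\tilde T_{ab}-\tfrac12\tilde T\tilde g_{ab}\big),\qquad
\tilde\Box\varphi=-4\pi\alpha\tilde T. \tag{1}
$$
Since $d\ln\Phi^{-1/2}/d\varphi=\alpha$ lies in $(0,\alpha_0]$,
$$
\min(1,e^{\alpha_0\varphi})\le\Phi^{-1/2}\le\max(1,e^{\alpha_0\varphi}). \tag{2}
$$

The *lifetime* $L$ is the supremum of the $g$-lengths of future-directed timelike curves starting on $\Sigma$. The same supremum for $\tilde g$ is called $\tilde L$. Energy conditions are imposed on the matter tensor $T_{ab}$ alone, and they read the same in both frames. All the conditions used below hold, for example, for any mixture of fluids with $0\le P\le\rho$.

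We also need the comparison metric
$$
\hat g=e^{-\psi}\tilde g,\qquad \psi=-2\alpha_0\varphi .
$$
For constant $\omega=\omega_0$ this is just $g$, with $\psi=\ln\Phi$. Let $\theta$ be the expansion of the $\hat g$-unit normal to $\Sigma$, and let $\dot\psi$ be the derivative of $\psi$ along that normal. Fix any $\ell>0$ with $\theta+\dot\psi\le1/\ell$ on $\Sigma$. Thus $\ell$ plays the role of the initial Hubble time.

For $\omega_0>-1$ put
$$
N=\frac1{1+\omega_0},\quad \Delta=\sqrt{N(N+3)},\quad p=\frac{\Delta-N}{2},\quad \gamma=\frac2{2-p},\quad C=2e^{\Delta+1/2}.
$$
Then $0<p<3/4$ and $1<\gamma<8/5$, and $\gamma\to1$ as $\omega_0\to\infty$.

**Result 1.** *Let $\omega_0>-1$, and let the matter obey the weak and strong energy conditions. Then $L$ is finite if and only if $\tilde L$ is finite, and*
$$
L\le\tilde L+\ell\max\big\{2,\;(C\tilde L/\ell)^\gamma\big\}. \tag{3}
$$

In spherical symmetry let $r$ be the area radius of $\tilde g$. Define the mass $m$ by $2m=r(1-\tilde g^{ab}r_{,a}r_{,b})$, and put $M=\max_\Sigma m$.

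**Result 2.** *Suppose in addition that the solution and $\Sigma$ are spherically symmetric, as for $\Sigma=S^3$ or $S^1\times S^2$. Suppose that the matter obeys the dominant energy condition and that $T_{ab}e^ae^b\ge0$ for radial spacelike $e$. Then*
$$
L\le12M+\ell\max\big\{2,\;(12\,CM/\ell)^\gamma\big\}. \tag{4}
$$

**Result 3.** *For every constant $\omega$ with $-3/2<\omega<-1$ there is a smooth, spherically symmetric vacuum solution with $\Sigma=S^3$ and $\tilde L<\infty$ that contains a future complete timelike geodesic of $g$.*

Hence neither Result 1 nor Result 2 holds with any number smaller than $-1$.

## III. A closed isotropic cosmology

We begin with an elementary benchmark. Take a closed FRW universe with Jordan scale factor $R$ and any matter with $\rho\ge0$, $P\ge0$. Put $a=\Phi^{1/2}R$. Let a prime denote the conformal time derivative, and write $a'/a=\cot\vartheta$ with $0<\vartheta<\pi$. Eqn (1) gives
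$$
\frac1{\sin^2\vartheta}=\frac{\varphi'^2}{3}+\frac{8\pi}3a^2\tilde\rho,\qquad
\frac{\vartheta'}{\sin^2\vartheta}=\frac{2\varphi'^2}3+\frac{4\pi}3a^2(\tilde\rho+3\tilde P).
$$
With $\epsilon=|\varphi'|\sin\vartheta\le\sqrt3$, it follows that
$$
\vartheta'\ge\frac{1+\epsilon^2}2,\qquad \frac{R'}R\le\frac{\cos\vartheta+\alpha_0\epsilon}{\sin\vartheta}. \tag{5}
$$
So the conformal lifetime is at most $2\pi$. If $\omega_0>0$ then $\sqrt3\,\alpha_0<1$, and $R$ decreases as soon as $\cos\vartheta<-\sqrt3\,\alpha_0$. This is the recollapse of Ref. [2], for general coupling and matter.

The maximum over $\epsilon\ge0$ of $2(\alpha_0\epsilon-1)/(1+\epsilon^2)$ is $\sqrt{1+\alpha_0^2}-1$. This is less than 1 when $\omega_0>-4/3$. In that case eqn (5) gives $R\le\text{const}\,(\pi-\vartheta)^{-b}$ to the future for some $b<1$. The lifetime is at most $2\int R\,d\vartheta$, which is finite.

The isotropic models therefore suggest the threshold $-4/3$. Result 3 shows that inhomogeneity changes it.

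## IV. The lifetime in the two frames

We use a standard fact [11]. Every point in the future of $\Sigma$ is joined to $\Sigma$ by a timelike geodesic of maximal length. This geodesic is normal to $\Sigma$ and has no focal point before its end. The fact applies to every metric conformal to $g$.

The idea is that along such a geodesic the Planck mass cannot fall quickly without causing focusing.

### IVA. From the Einstein frame to the Jordan frame

The conformal transformation law of the Ricci tensor gives
$$
\hat R_{ab}-\hat\nabla_a\hat\nabla_b\psi=\tilde R_{ab}-\tfrac12\psi_{,a}\psi_{,b}+\tfrac12(\tilde\Box\psi)\,\tilde g_{ab}.
$$
By eqn (1) the right side equals
$$
\frac1N\psi_{,a}\psi_{,b}+8\pi\Big[(1-\alpha\alpha_0)\big(\tilde T_{ab}-\tfrac12\tilde T\tilde g_{ab}\big)+\alpha\alpha_0\tilde T_{ab}\Big]. \tag{6}
$$
Since $0<\alpha\alpha_0<1$, the bracket is nonnegative on timelike vectors. For constant $\omega$ this is the Bakry-Émery form of the field equations [9]. Working with $\hat g$ instead of $g$ keeps terms in $d\omega/d\Phi$ from appearing.

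Take a maximal $\hat g$-geodesic from $\Sigma$, with proper time $s\in[0,s_1]$. Let $\theta(s)$ be the expansion of the normal congruence along it, and put $x=\theta+\dot\psi$. The Raychaudhuri equation and eqn (6) give
$$
\dot x\le-\frac{\theta^2}3-\frac{\dot\psi^2}N\le-\frac{x^2}{N+3}. \tag{7}
$$
Because $x$ is finite on $[0,s_1)$, the outer inequality forces
$$
x(s)\ge-\frac{N+3}{s_1-s}. \tag{8}
$$

Now put $T=s+\ell$ and $\beta=\Delta/N>1$. Completing squares,
$$
\theta-\frac{T\theta^2}3\le\frac3{4T},\qquad
\dot\psi-\frac{T\dot\psi^2}N\le\beta\dot\psi+\frac{N(\beta-1)^2}{4T}.
$$
We have $3+N(\beta-1)^2=4\beta p$. The first inequality in (7) therefore yields
$$
\frac{d}{ds}(Tx)\le\beta\Big(\dot\psi+\frac pT\Big).
$$
Integrate this, using $\psi(0)\ge0$, $\ell x(0)\le1$, eqn (8) and $(N+3)/\beta=\Delta$. The result is
$$
\psi(s)\ge-p\ln\Big(1+\frac s\ell\Big)-\Delta\,\frac{s+\ell}{s_1-s}-1. \tag{9}
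$$

Suppose $s_1\ge2\ell$. For $s\le s_1/2$, eqn (9) gives $\psi\ge-p\ln(s_1/\ell)-2\Delta-1$. The Einstein length of the same curve is at most $\tilde L$, so
$$
\tilde L\ge\int_0^{s_1/2}e^{\psi/2}ds\ge\frac\ell C\Big(\frac{s_1}\ell\Big)^{1/\gamma}.
$$
Thus every timelike curve from $\Sigma$ has $\hat g$-length at most $\ell\max\{2,(C\tilde L/\ell)^\gamma\}$. By eqn (2), its $g$-length is at most the sum of its $\tilde g$-length and its $\hat g$-length. This proves eqn (3).

### IVB. From the Jordan frame to the Einstein frame

Now take a maximal $\tilde g$-geodesic of length $s_1$, with $s$ and $\theta$ referring to $\tilde g$. Choose $\ell'>0$ with $\theta\le1/\ell'$ on $\Sigma$, and put $T=s+\ell'$.

Eqn (1) gives $\dot\theta\le-\theta^2/3-2\dot\varphi^2$. Hence $\theta\ge-3/(s_1-s)$, and
$$
\frac d{ds}(T\theta)\le\frac3{4T}-2T\dot\varphi^2\le\sqrt6\,\dot\varphi+\frac3{2T}.
$$
For $s_1\ge2\ell'$ and $s\le s_1/2$, integration gives
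$$
\varphi\ge\min_\Sigma\varphi-\frac7{\sqrt6}-\sqrt{\frac38}\,\ln\frac{s_1}{\ell'} .
$$
By eqn (2), the Jordan length of this curve is at least a positive constant times $s_1^{\,1-\alpha_0\sqrt{3/8}}$. The exponent is positive, so $\tilde L=\infty$ implies $L=\infty$. This completes the proof of Result 1.

## V. A closed, spherically symmetric cosmology

### VA. The case $\omega_0>-1$

Burnett's lifetime theorem is stated for nonnegative pressure in all directions, and the tangential pressure of $\varphi$ can be negative. We therefore start from the following statement, which is Theorem 2 of Ref. [7].

> In a spherically symmetric spacetime with a compact Cauchy surface $\Sigma$, whose Einstein tensor obeys the dominant energy condition and has nonnegative radial pressure, $r\le\max_\Sigma(2m)$ and $2m\ge\min_\Sigma r$ everywhere.

These hypotheses hold for $\tilde g$. The field $\varphi$ obeys the dominant energy condition. For a radial orthonormal pair $u,e$ it contributes $(u\varphi)^2+(e\varphi)^2\ge0$ to $\tilde G_{ab}e^ae^b$. So $r\le2M$ and $m\ge0$.

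We now use Burnett's device of maximizing a weighted length, with a weight that is smooth on the axis $r=0$:
$$
f=\exp(r^2/16M^2),\qquad 1\le f\le e^{1/4}.
$$
Take a point off the axis in the future of $\Sigma$, and a maximal geodesic of $f^2\tilde g$ from $\Sigma$ to it. The geodesic is normal to $\Sigma$ and hence radial. It does not start on the axis, since it would then remain there. It does not meet the axis later, since the rotational Jacobi fields would vanish there and give a focal point. So $r>0$ along it.

Let $u$ be its $\tilde g$-unit tangent and $e$ the radial unit normal. Its $\tilde g$-acceleration is $-(e\ln f)\,e$, and $(er)^2=1-2m/r+\dot r^2$. The spherical field equations give $u^au^b\tilde\nabla_a\tilde\nabla_br=-m/r^2-\tfrac r2\tilde G_{ab}e^ae^b$. In Einstein proper time, therefore,
$$
\ddot r\le-\frac r{8M^2}\Big(1-\frac{2m}r+\dot r^2\Big)-\frac m{r^2}
\le-\frac r{8M^2}-\frac m{r^2}\Big(1-\frac{r^2}{4M^2}\Big)\le-\frac r{8M^2}.
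$$
By Sturm comparison, $r$ cannot stay positive for a time longer than $\sqrt8\,\pi M$. The weighted length of the geodesic is thus at most $e^{1/4}\sqrt8\,\pi M<12M$.

Since $f\ge1$, this number bounds the Einstein length of every timelike curve from $\Sigma$ to the chosen point. A curve ending on the axis can be prolonged to end off it. Hence
$$
\tilde L\le12M. \tag{10}
$$
This step did not use $\omega_0>-1$. Eqns (3) and (10) together prove Result 2.

### VB. The case $-3/2<\omega<-1$

Here $\alpha>1$ is constant and $\Phi=e^{-2\alpha\varphi}$. In vacuum, eqn (1) is the Einstein-scalar system. Consider its self-similar solutions [12,13],
$$
\tilde g=e^{2\lambda}(-c^2dt^2+dr^2)+r^2d\Omega^2,\qquad \varphi=-k\ln(-t)+\varphi_1 . \tag{11}
$$
Here $t<0$, and $\lambda,c,\varphi_1$ are functions of $z=r/(-t)$ with $\lambda(0)=\varphi_1(0)=0$ and $c(0)=1$. The Appendix proves the following.

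**Lemma.** *For every integer $n\ge1$ there is a $k>0$ with*
$$
\frac n{n+1}<k^2<\frac{n+1}{n+2}
$$
*and a solution (11) that is analytic, including at the center, for $0\le z<z_*+\delta$. Here $\delta>0$, $c(z_*)=z_*$, and $c$ is increasing on $[0,z_*]$.*

Choose $n$ so large that $\alpha k\ge1$. The central worldline is a geodesic of $g$ by symmetry. Its Jordan length from $t=-1$ is
$$
\int_{-1}^0(-t)^{-\alpha k}\,dt=\infty . \tag{12}
$$
This worldline lies in the region $V=\{-1\le t<0,\ z\le z_*\}$. Causal curves in $V$ have $|dr/dt|\le c\le z_*$. Followed to the past, they stay in $V$ until they reach the compact ball $B=\{t=-1,\ r\le z_*\}$. So $V$ is determined by the data on $B$.

It remains to place $B$ in a closed universe. Write the spatial metric as $d\chi^2+r^2d\Omega^2$, and let a prime now denote $d/d\chi$. Let $\Pi$ be the normal derivative of $\varphi$. On $t=-1$ the only nonzero component of the extrinsic curvature is $j=K^\chi{}_\chi$. For data of this form the constraints are
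$$
r''=\frac{1-r'^2}{2r}-\frac r2(\Pi^2+\varphi'^2),\qquad jr'=r\Pi\varphi'. \tag{13}
$$

Keep the self-similar data out to a sphere slightly beyond $B$, where $r'=e^{-\lambda}>0$. Over a short further interval, use a smooth cutoff to bring $\varphi'$ to $0$ and $\Pi$ to $1$. These functions stay bounded however short the interval is. If it is short enough, the first constraint has a solution there with $r'>0$, and the second constraint defines $j$.

Beyond that interval set $\varphi'=j=0$ and $\Pi=1$. The first constraint then integrates to
$$
rr'^2=r-2m_0-r^3/3
$$
for a constant $m_0$. The right side is initially positive, is strictly concave for $r>0$, and tends to $-\infty$. Its next zero is therefore simple, and $r'$ vanishes at a finite value $\chi_e$. The equation for $r$ is invariant under reflection about $\chi_e$, so $r$ is even about that point. Reflecting the whole data set there gives smooth data on $S^3$ satisfying the constraints.

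These data have a smooth, spherically symmetric maximal globally hyperbolic development [14]. By the domain of dependence property it contains $V$. Eqn (10) gives $\tilde L<\infty$, while eqn (12) gives a future complete Jordan geodesic. This proves Result 3.

Along this geodesic $\Phi=(-t)^{2\alpha k}\to0$. The Planck mass falls fast enough to push the singularity to infinite physical time.

## VI. The flatness problem without homogeneity or adiabaticity

Suppose that a universe obeying the hypotheses of Result 2 reaches an age $t_0>4\ell$ after $\Sigma$. One of the two terms in eqn (4) must be at least $t_0/2$. In either case
$$
\frac M\ell\ge\frac1{12C}\Big(\frac{t_0}{2\ell}\Big)^{1/\gamma},\qquad \frac1\gamma>\frac58 . \tag{14}
$$
A long-lived universe must therefore begin with a mass far larger than its Hubble length.

To connect this with the usual statement, take an expanding FRW slice and put $\tilde\Omega-1=(a\tilde H)^{-2}$, where $\tilde H$ is the Einstein-frame Hubble rate. Then
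$$
2M\tilde H=\frac{\tilde\Omega}{(\tilde\Omega-1)^{3/2}} .
$$
For $\tilde\Omega$ of order one we may take $\ell\sim\tilde H^{-1}$. Eqn (14) then requires $\tilde\Omega-1\lesssim(\ell/t_0)^{2/(3\gamma)}$.

As an illustration, let $\ell$ be the standard Planck time and $t_0/\ell=8\times10^{60}$. Eqn (14) gives $M/\ell>10^{42}$ for every theory with $\omega(\Phi)\ge0$, and $M/\ell>10^{57}$ if $\omega(\Phi)\ge500$.

This tuning is numerically weaker than the one for pure radiation, because the bound must also cover dust. It applies much more widely than those of Refs. [2,4], however. The initial data may be far from homogeneous, and the later history of the Planck mass is unrestricted. Entropy conservation was never used, so dissipation cannot relax the bound while the energy conditions hold.

## Conclusions

For $\inf\omega>-1$, the division of spatially compact universes into those with finite and infinite lifetimes is the same in the Jordan and Einstein frames, with no assumption of symmetry. Closed spherically symmetric universes with ordinary matter all have finite lifetimes, and they have a flatness problem. For $-3/2<\omega<-1$ there are smooth closed vacuum universes that last forever. In the range $-4/3<\omega<-1$ this is an effect of inhomogeneity, since no isotropic closed universe with ordinary matter does so.

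The single value $\omega=-1$ is not decided by these arguments. Also, in the inhomogeneous case we have proved recollapse in Burnett's sense of a finite lifetime. We have not shown that there is a surface of maximal expansion.

## Appendix: Analytic self-similar solutions

The solutions (11) were studied by Christodoulou [12] and Brady [13], and related Brans-Dicke solutions in Ref. [15]. In general they have only finitely many derivatives at the past light cone $z=z_*$ of the singularity.

The two analytic examples known to us are the FRW solution at $k^2=1/3$ and one found numerically at $k^2\simeq0.577$ [16]. The latter lies in the interval $n=1$ of the Lemma. We need $k$ arbitrarily close to 1. Searching for smooth profiles between consecutive resonances is an idea used for compressible fluids in Ref. [17]. Here a positivity property makes the argument short.

### A1. The solution inside the light cone

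For the metric (11) the field equations are
$$
r\partial_r\ln c=e^{2\lambda}-1,\qquad 2r\lambda_{,r}=1-e^{2\lambda}+r^2(\varphi_{,r}^2+\varphi_{,t}^2/c^2),
$$
$$
\lambda_{,t}=r\varphi_{,r}\varphi_{,t},\qquad \partial_t(\varphi_{,t}/c)=r^{-2}\partial_r(r^2c\,\varphi_{,r}).
$$
The angular equation follows from the Bianchi identity. Put
$$
D=z\,\frac d{dz},\qquad v=\frac zc,\qquad h=e^{2\lambda}-1,\qquad Y=k+D\varphi_1 .
$$
The equations become
$$
Dv=v(1-h),\qquad (1-v^2)DY=v^2(1-h)Y-(1+h)(Y-k),\qquad h=k^2-(1-v^2)Y^2, \tag{A1}
$$
together with
$$
Dh=2(1+h)Y(Y-k). \tag{A2}
$$
Differentiating the last member of (A1) shows that (A2) follows from (A1).

Fix $0<k<1$. In the variables $(v^2,Y)$, the system (A1) is analytic near the equilibrium $(0,k)$, where its eigenvalues are $2$ and $-1$. We take the unstable manifold. It is analytic, depends continuously on $k$, and has
$$
Y=k+\tfrac13kv^2+O(v^4),\qquad h=\tfrac13k^2v^2+O(v^4).
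$$
Normalize $v/z\to1$ as $z\to0$. Then $c$, $\varphi_1$ and $h/z^2$ are analytic in $z^2$, so the solution is analytic at the center.

While $v<1$ we have $h\le k^2<1$. At a first return of $Y$ to $k$, eqn (A1) would give $DY>0$, which is impossible. So $Y>k$, and by (A2) $h$ is positive and increasing. Therefore $c$ is increasing and $Y^2<k^2/(1-v^2)$. The solution thus continues as long as $v<1$. Since $Dv\ge(1-k^2)v$, it reaches $v=1$ at a finite $z_*$.

Now put
$$
\xi=\frac{1-v}{2v},\qquad w=(1+v)Y,
$$
so that the light cone is at $\xi=0$. Eqn (A1) becomes
$$
(1-h)\,\xi\frac{dw}{d\xi}=\Big(\frac\xi{1+\xi}+h\Big)w-k(1+h),\qquad h=k^2-\frac{\xi w^2}{1+\xi}. \tag{A3}
$$
For $0<\xi\le1$ we have $h\ge h_1>0$, where $h_1$ is the value at $\xi=1$. So $dw/d\xi>0$ whenever $w>2/h_1$, and
$$
0<w\le\max\{w(1),\,2/h_1\}\qquad(0<\xi\le1). \tag{A4}
$$
This bound is uniform for $k$ in compact subsets of $(0,1)$.

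### A2. The Taylor series at the light cone

Put $y=w-k-1/k$ and $\nu=k^2/(1-k^2)$. We use $\nu$ as the parameter, and a prime now denotes $d/d\xi$. Multiplying (A3) by $(1+\xi)(1+\nu)$ gives
$$
E[y]\equiv\xi y'-\nu y+\xi\big[U(y)\,\xi y'+Q(y)\big]=0, \tag{A5}
$$
where
$$
U=1+(1+\nu)\Big(k+\frac1k+y\Big)^2,
$$
$$
Q=(1+\nu)\Big[\frac{1+k^2}{k^3}+\frac{3(1+k^2)}{k^2}\,y+\Big(2k+\frac3k\Big)y^2+y^3\Big].
$$
The essential point is that all coefficients of the polynomials $U$ and $Q$ are positive.

A formal solution $\sum_{i\ge1}y_i\xi^i$ satisfies
$$
(\nu-i)\,y_i=B_i,
$$
where $B_i$ is the coefficient of $\xi^{i-1}$ in $U\xi y'+Q$. It depends only on $\nu$ and $y_1,\dots,y_{i-1}$. By induction, for an integer $J\ge0$ and $\nu>J$, the numbers $y_1,\dots,y_J$ and $B_{J+1}$ are positive and continuous in $\nu$.

Let $\mathcal P_J=\sum_{i=1}^Jy_i\xi^i$, with $\mathcal P_0=0$. Then $E[\mathcal P_J]=\xi^{J+1}S_J(\xi)$, where $S_J$ is a polynomial with nonnegative coefficients and $S_J(0)=B_{J+1}>0$.

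Eqn (A5) can also be written as
$$
\xi y'=\nu y+\xi F(\xi,y),\qquad F=-\frac{Q+\nu yU}{1+\xi U}. \tag{A6}
$$
The function $F$ is analytic for $\xi\ge0$ and real $y$, and also near $(0,0)$.

Let $y$ be the solution from §A1. Define
$$
\sigma_J=\int_0^1F_{,y}\big(\xi,\mathcal P_J+\tau(y-\mathcal P_J)\big)\,d\tau,\qquad
I_J=\exp\int_0^\xi\sigma_J\,d\xi,\qquad
G_J=\frac{S_J}{I_J\,[1+\xi U(\mathcal P_J)]}.
$$
The difference $y-\mathcal P_J$ obeys the linear equation
$$
\xi(y-\mathcal P_J)'=(\nu+\xi\sigma_J)(y-\mathcal P_J)-\xi^{J+1}I_JG_J .
$$
Its solution is
$$
y-\mathcal P_J=\xi^\nu I_J(\xi)\left[A_J+\int_\xi^1s^{J-\nu}G_J(s)\,ds\right],\qquad
A_J=\frac{y(1)-\mathcal P_J(1)}{I_J(1)} . \tag{A7}
$$

By (A4), $\sigma_J$ is bounded on $(0,1]$. Consequently $I_J=1+O(\xi)$ and $G_J=B_{J+1}+O(\xi)$, and $G_J$ is bounded above and below by positive constants. These estimates are uniform for $\nu$ in compact subsets of $(J,\infty)$. By dominated convergence, $A_J$ and $G_J(s)$ are continuous in $\nu$.

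### A3. Removing the nonanalytic term

Fix $n\ge1$ and let $n<\nu<n+1$. Eqn (A7) with $J=n$ shows that
$$
Z(\nu)\equiv\lim_{\xi\to0}\xi^{-\nu}(y-\mathcal P_n)=A_n+\int_0^1s^{n-\nu}G_n\,ds
$$
exists and is continuous in $\nu$. Since $G_n$ is bounded below by a positive constant, $Z\to+\infty$ as $\nu\uparrow n+1$.

For the other end of the interval, use (A7) with $J=n-1$. Write $G_{n-1}=B_n+(G_{n-1}-B_n)$. The constant part contributes $B_n(\xi^{n-\nu}-1)/(\nu-n)$ to the integral. Now subtract $y_n\xi^n$, where $y_n=B_n/(\nu-n)$. Since $\xi^n(I_{n-1}-1)=o(\xi^\nu)$, we find
$$
Z(\nu)=-\frac{B_n}{\nu-n}+A_{n-1}+\int_0^1s^{n-1-\nu}(G_{n-1}-B_n)\,ds .
$$
As $\nu\downarrow n$, the last two terms stay bounded and $B_n$ has a positive limit. So $Z\to-\infty$.

Hence $Z$ vanishes at some $\nu\in(n,n+1)$. Fix this value. The Briot-Bouquet theorem [18] states that an equation of the form (A6), with $F$ analytic near the origin and $\nu$ not a positive integer, has a unique analytic solution $y_*$ with $y_*(0)=0$. Its Taylor coefficients are the $y_i$.

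The difference $y-y_*$ satisfies the homogeneous version of the linear equation above. It therefore equals a constant times $\xi^\nu(1+O(\xi))$. Because $y_*-\mathcal P_n=O(\xi^{n+1})$, that constant is $Z(\nu)=0$. So $y=y_*$ near the cone.

Thus $Y$ and $h$ are analytic functions of $v$ through $v=1$. There $Dv=1-k^2>0$, so all the fields extend analytically in $z$ past $z_*$. Finally, $k^2=\nu/(1+\nu)$ lies between $n/(n+1)$ and $(n+1)/(n+2)$. This proves the Lemma.
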